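# Elementary ∞-toposes without infinitary higher inductive types

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that infinitary higher inductive types need not exist in an elementary ∞-topos, even if it has W-types, all finitary higher inductive types, and all small limits and colimits. In our first example the axiom of choice holds and a nullification fails to exist. In the second, the axiom of choice holds and all nullifications exist, but a countably branching inductive type with one path constructor does not. In the third, the double-negation sheaves are not reflective and lack pushouts. Hence none of these types can be constructed from univalence, pushouts, W-types, and propositional resizing.

## 1 Introduction

A *higher inductive type* [24] is generated by constructors for elements and for identifications between them. It is *finitary* when each constructor takes finitely many arguments from the type being defined. Pushouts and truncations are finitary. The basic infinitary examples are *localizations* [20]. They include *nullification* at a type $E$, which universally makes maps out of $E$ constant, and *sheafification*, which is nullification at a family of propositions. Uemura [23] defined $(\infty,1)$-categories with finitary higher inductive types. He left the infinitary case open and named W-types and localizations as the main missing examples.

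In an elementary $1$-topos with a natural number object, both W-types [15] and sheafification [12] come for free. One may hope for the same in *elementary ∞-toposes* [21, 18]. Their axioms provide finite colimits, dependent products, a subobject classifier, and univalent universes, but no recursive higher inductive types. Do these axioms imply that infinitary higher inductive types exist?

There is some positive evidence. Truncations can be built from pushouts, and so can localizations at maps between sequentially compact types [3, 7, 19]. Sheafification can be constructed for truncated types [17, 13]. On the negative side, Lumsdaine and Shulman [9, Section 9], following Blass [1], found a higher inductive type that cannot be built from pushouts and natural numbers. Their countermodel is the category of sets in a model of ZF. It does not satisfy univalence, and the argument depends on a failure of choice.

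We answer the question negatively by three examples, each with the following properties.

1. It is locally small and has all small limits and colimits.
2. It has W-types and all finitary higher inductive types in the sense of [23].

**Theorem** (Theorem 6.2). *There is an elementary ∞-topos with properties 1 and 2 that satisfies the axiom of choice and has objects $E$ and $F$ such that $F$ has no $E$-nullification.*

The obstruction is not confined to exotic arities, and postulating nullifications does not remove it. For a pointed type $(F,*)$, let $\mathrm{Tr}(F)$ be the higher inductive type with constructors

$$\mathsf{leaf}:F\to \mathrm{Tr}(F),\qquad \mathsf{node}:(\mathbb N\to \mathrm{Tr}(F))\to \mathrm{Tr}(F),\qquad \mathsf{prune}:\mathsf{node}(n\mapsto\mathsf{leaf}\,*)=\mathsf{leaf}\,*.$$

This is a countably branching W-type with a single extra path.

**Theorem** (Theorem 6.3). *There is an elementary ∞-topos with properties 1 and 2 that satisfies the axiom of choice and has all nullifications, but in which $\mathrm{Tr}(F)$ does not exist for some $F$.*

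By the theorem of Lawvere and Tierney, the sheaves for a topology on an elementary $1$-topos are reflective and form an elementary $1$-topos. Both statements fail for elementary ∞-toposes.

**Theorem** (Theorem 6.5). *There is an elementary ∞-topos with properties 1 and 2 in which the full subcategory of $\neg\neg$-sheaves is not reflective and does not have pushouts.*

Corollary 6.6 gives the corresponding unprovability results for homotopy type theory.

Our starting point is a theorem of Hoyois [5], conjectured by Joyal after an example of Biedermann and Rezk: families of objects of a presentable stable category, indexed by spaces, form an ∞-topos. We show that presentability can be dropped if one asks only for an *elementary* ∞-topos. It then remains to find complete and cocomplete stable categories in which the small object argument fails. Casacuberta and Neeman [2] gave a triangulated category with products and coproducts and a localizing subcategory admitting no Bousfield localization. We need failure for a single object, and for conditions involving only countable products. The former comes from Lambek's lemma [8] applied to the double dual. The latter comes from a transfinite construction that adjoins products and colimits alternately, in the spirit of Hales's proof that free complete lattices need not exist [4].

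All our counterexamples use ∞-connected objects, so they say nothing about type theory with Whitehead's principle. We also do not decide whether localizations at arbitrary maps suffice to construct all higher inductive types.

Section 2 fixes terminology. Section 3 gives a criterion for having finitary higher inductive types. In Section 4 we build elementary ∞-toposes from stable categories, and in Section 5 we build the stable categories. Section 6 contains the main theorems.

## 2 Preliminaries

Throughout, categories are $(\infty,1)$-categories [10, 11]. We work in ZFC with an inaccessible cardinal $\lambda$ that is a limit of inaccessibles, and with enough inaccessibles above it. *Small* means $\lambda$-small. The letter $\kappa$ ranges over the inaccessibles $\le\lambda$, and $\kappa_0$ is the least of them.

### 2.1 Elementary ∞-toposes

**Definition 2.1** ([21]). An *elementary ∞-topos* is a locally cartesian closed category with finite limits, finite colimits, and a subobject classifier, subject to the following condition. Every morphism is a pullback of some univalent morphism whose class of pullbacks is closed under composition, dependent products, and fiberwise finite limits and colimits.

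We will find our examples inside ∞-toposes of a larger universe.

**Definition 2.2.** Let $\mathcal X$ be a Grothendieck ∞-topos in a universe above $\lambda$. A *size structure* on $\mathcal X$ is an increasing family of classes of morphisms $S_\kappa$ satisfying the conditions below. We write $\mathcal E_\kappa$ for the full subcategory of those $Y$ with $Y\to1$ in $S_\kappa$, and $\mathcal E$ for $\mathcal E_\lambda$.

1. $S_\kappa$ is the class of pullbacks of a univalent morphism, whose codomain we denote by $U_\kappa$.
2. $S_\kappa$ is closed under composition, dependent products, and fiberwise $\kappa$-small limits and colimits. It contains all monomorphisms and $\Omega\to1$.
3. $\mathcal E$ is locally small, is the union of the $\mathcal E_\kappa$ for $\kappa<\lambda$, and contains $U_\kappa$ for $\kappa<\lambda$.

**Proposition 2.3.** *For any size structure, $\mathcal E$ is an elementary ∞-topos, closed in $\mathcal X$ under small limits and colimits. It has W-types in every slice, stable under pullback, and each $S_\kappa$ is closed under them.*

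*Proof.* A morphism between objects of $\mathcal E_\kappa$ is the composite of its graph, which is a fiberwise equalizer, and a projection. It therefore lies in $S_\kappa$. Conversely, a morphism in $S_\kappa$ with codomain in $\mathcal E$ has domain in $\mathcal E$. The first claim now follows from the definition.

Let $\Phi$ be a polynomial endofunctor of $\mathcal X_{/\Gamma}$ whose data lie in $S_\kappa$. It preserves monomorphisms and limits of towers. So $M=\lim_n\Phi^n1$ is a fixed point of $\Phi$, and $M\to\Gamma$ lies in $S_\kappa$. By transfinite induction the initial chain $\Phi^\alpha\emptyset$ is a chain of subobjects of $M$. It thus stabilizes at an initial algebra, which lies in $S_\kappa$. Pullback preserves this chain. ∎

### 2.2 Infinitary higher inductive types

We regard a morphism $Z\to Z_0$ in an elementary ∞-topos as a family of objects. An object $W$ is *$Z$-null* if the constant map $Z_0\times W\to(Z_0\times W)^Z$ is invertible, the exponential being taken over $Z_0$. A *$Z$-nullification* of $Y$ is an initial $Z$-null object under $Y$. The category *has nullifications* if these exist in every slice and are stable under pullback.

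A *$\neg\neg$-sheaf* is an object that is null for the family of all propositions $P$ such that $\neg\neg P$. By the Yoneda lemma, these are the objects orthogonal to all $\neg\neg$-dense monomorphisms.

For a pointed object $F$, we say that $\mathrm{Tr}(F)$ *exists* if there is an initial object equipped with $\mathsf{leaf}$, $\mathsf{node}$, and $\mathsf{prune}$. We do not ask for stability under pullback, which only strengthens our negative result.

### 2.3 Stable categories

We write $\mathrm{Map}$ for mapping spaces and $\hom$ for mapping spectra. A stable category is *rational* if its mapping spectra are rational. Let $\mathcal D$ be the derived category of $\mathbb Q$-vector spaces. An object $Y$ of a stable category is *$E$-null* if $\mathrm{Map}(E,Y)$ is contractible, and $E$-nullifications are defined accordingly.

**Construction 2.4.** For an exact functor $L:P\to Q$ between stable categories, let $\mathrm{Gl}(L)$ be the stable category of triples $(b\in P,\ e\in Q,\ Lb\to e)$. It has all limits and colimits that exist in both $P$ and $Q$, with no further assumption on $L$. Limits are componentwise, and

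$$\operatorname{colim}_j(b_j,e_j)=\Big(\operatorname{colim}_j b_j,\ \ L(\operatorname{colim}_j b_j)\sqcup_{\operatorname{colim}_j Lb_j}\operatorname{colim}_j e_j\Big).$$

The projection $q:\mathrm{Gl}(L)\to P$ has a fully faithful left adjoint $\ell b=(b,Lb,\mathrm{id})$ and a fully faithful right adjoint $rb=(b,0,0)$. These agree on the kernel of $L$. If $P$ and $Q$ are presentable and $L$ is accessible, then $\mathrm{Gl}(L)$ is accessible [10, Proposition 5.4.6.6] and cocomplete, hence presentable.

We will use *Lambek's lemma*: the structure map of an initial algebra for an endofunctor is invertible.

## 3 Finitary higher inductive types

We recall the definition from [23, Section 4] in the form we need. Let $C$ have finite limits. An *indexed category over $c\in C$* is a cartesian fibration over $C_{/c}$. Indexed categories form a fibration $\mathrm{Cat}_C$ over $C$ with the following structure.

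- Its fibers have finite limits.
- Restriction along $f:c'\to c$ has a right adjoint $f_*$, given by $(f_*D)_x=D_{x\times_cc'}$.
- Let $\mathcal O$ be the codomain fibration and $\mathcal O_\bullet$ the fibration of its pointed objects. The projection $u:\mathcal O_\bullet\to\mathcal O$ is a *lex universe*: it is exponentiable and univalent, and supports unit, pair, and identity types.

Up to variance, the limit theories over $C$ form the initial fibration with this structure. The algebras of a theory form its image under the unique structure-preserving functor to $\mathrm{Cat}_C$. The category $C$ *has finitary higher inductive types* if each such image has fiberwise initial objects preserved by reindexing.

The following criterion is an indexed form of the usual construction of free algebras by iteration [6].

**Proposition 3.1.** *Let $C$ have finite limits and countable colimits. Suppose that countable colimits are stable under pullback and that sequential colimits commute with finite limits. Then $C$ has finitary higher inductive types.*

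*Proof.* Call an indexed category $D$ *tame* if it satisfies two conditions.

- (T1) The fibers have countable colimits preserved by reindexing. The reindexing functors $g^*$ have left adjoints $g_!$ satisfying the Beck–Chevalley condition.
- (T2) Cartesian morphisms are closed under sequential colimits in the total category.

Condition (T2) makes sense because, by (T1), a countable diagram $(d_j)$ over $(x_j)$ has the colimit $\operatorname{colim}_j(\iota_j)_!d_j$ over $\operatorname{colim}_jx_j$.

Call a cartesian functor between tame categories *tame* if it has an indexed left adjoint and preserves sequential colimits of total categories. It then also preserves sequential colimits in the fibers. Tame categories and functors form a subfibration of $\mathrm{Cat}_C$, and equivalences between tame categories are tame. We show that this subfibration inherits the structure above. By initiality, every indexed category of algebras is then tame, and (T1) gives its initial objects.

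The structural functors below are built from tame functors, reindexing, and finite limits in $C$. They preserve sequential colimits by (T2) and the hypotheses on $C$. So to see that they are tame we need only exhibit left adjoints.

*Finite limits.* The terminal indexed category is tame, and initial objects give a left adjoint to the functor into it. Let $G_i:D_i\to D_0$ for $i=1,2$ be tame, with left adjoints $F_i$. Let $M$ be the indexed category of tuples

$$(d_0,\ d_1,\ d_2,\ F_1d_0\to d_1,\ F_2d_0\to d_2).$$

It satisfies (T1), with all operations computed componentwise. Let $M_i\subset M$ be the full subcategory on which $d_0\to G_id_i$ is invertible. It is closed under fiberwise sequential colimits and has an indexed reflection $R_i$. For example,

$$R_1(d_0,d_1,d_2)=(G_1d_1,\ d_1,\ d_2\sqcup_{F_2d_0}F_2G_1d_1).$$

The colimit of $m\to R_1m\to R_2R_1m\to R_1R_2R_1m\to\cdots$ is an indexed reflection onto $M_1\cap M_2=D_1\times_{D_0}D_2$. So the pullback satisfies (T1), and it satisfies (T2) componentwise. The left adjoint of the projection to $D_1$ sends $d$ to the reflection of $(0,d,0)$, and similarly for $D_2$. Finally, consider a functor into the pullback whose components are tame, with left adjoints $K_0,K_1,K_2$. It has the left adjoint $K_1d_1\sqcup_{K_0d_0}K_2d_2$.

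*Products.* Pullback along $f$ preserves pullbacks and countable colimits, so $f_*$ preserves tame categories and functors. The unit of $f^*\dashv f_*$ is reindexing along $x\times_cc'\to x$, and the counit is reindexing along $y\to y\times_cc'$. Their left adjoints exist by (T1). They are indexed because the naturality squares of these two families of morphisms are pullbacks.

*The universe.* The hypotheses on $C$ make $\mathcal O$ and $\mathcal O_\bullet$ tame, and $u$ has the left adjoint $a\mapsto a\sqcup1$. Exponentiability of $u$ means that $Z\mapsto Z\times_{\mathcal O}\mathcal O_\bullet$, defined on categories over $\mathcal O$, has a right adjoint $\mathrm{Fam}$. In $\mathrm{Cat}_C$, an object of $\mathrm{Fam}(D)$ over $x$ is a pair $(a\to x,\ d\in D_a)$.

Let $D$ be tame. Colimits in the fibers of $\mathrm{Fam}(D)$ are computed in the total category of $D$. Reindexing preserves them by (T1) and stability of colimits in $C$. Left adjoints to reindexing are given by composition with $a\to x$, and (T2) is inherited from $D$ and $\mathcal O$. So $\mathrm{Fam}(D)$ is tame. The required left adjoints are as follows.

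- For $\mathrm{Fam}(D)\to\mathcal O$, take $a\mapsto(a,0)$.
- For $\mathrm{Fam}(G)$, where $F\dashv G$, take $\mathrm{Fam}(F)$.
- For the counit $(a,d,s:x\to a)\mapsto s^*d$, take $d\mapsto(x,d,\mathrm{id})$.
- For the unit $Z\to\mathrm{Fam}(Z\times_{\mathcal O}\mathcal O_\bullet)$, take $(g:a\to x,\ z,\ s)\mapsto g_!z$.

Thus the adjunction restricts to tame categories. Univalence says that a morphism built from finite limits and $\mathrm{Fam}$ is invertible, so it is inherited. The unit, pair, and identity types are classified by functors $1\to\mathcal O$, $\mathrm{Fam}(\mathcal O)\to\mathcal O$, and $\mathcal O_\bullet\times_{\mathcal O}\mathcal O_\bullet\to\mathcal O$. Their left adjoints are, respectively, the unique functor, $a\mapsto(a,1)$, and suspension with its two poles. ∎

**Corollary 3.2.** *For any size structure, $\mathcal E$ has properties 1 and 2 of the introduction.* ∎

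## 4 Elementary ∞-toposes of parametrized objects

**Definition 4.1.** An *admissible* stable category is a stable category $A$ with small limits and colimits, together with an increasing family of full stable subcategories $A_\kappa$ such that:

1. $A_\kappa$ is closed under $\kappa$-small limits and colimits and has $\kappa$-small mapping spaces;
2. $A_\kappa$ is small for $\kappa<\lambda$, and $A=A_\lambda=\bigcup_{\kappa<\lambda}A_\kappa$.

**Construction 4.2.** Let $A$ be admissible. In a universe above $\lambda$, the category $\hat A=\mathrm{Ind}_\lambda(A)$ is presentable and stable. The embedding $A\subset\hat A$ preserves small limits and colimits. Let $\mathcal X(A)$ be the category of pairs $(B,E)$, where $B$ is a space of that universe, called the *base*, and $E:B\to\hat A$ is a functor. A morphism $(B,E)\to(B',E')$ consists of $g:B\to B'$ and $E\to g^*E'$. By Hoyois's theorem [5], $\mathcal X(A)$ is a Grothendieck ∞-topos.

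Let $\mathcal E_\kappa(A)$ consist of those $(B,E)$ such that $B$ is $\kappa$-small and $E$ takes values in $A_\kappa$, and put $\mathcal E(A)=\mathcal E_\lambda(A)$. Let $S_\kappa$ consist of the morphisms whose fibers over all global points lie in $\mathcal E_\kappa(A)$.

Limits and colimits in $\mathcal X(A)$ are given by

$$\lim_j(B_j,E_j)=(\lim_jB_j,\ \lim_j\pi_j^*E_j),\qquad \operatorname{colim}_j(B_j,E_j)=(\operatorname{colim}_jB_j,\ \operatorname{colim}_j(\iota_j)_!E_j).$$

The terminal object is $(1,0)$, so the space of global points of $(B,E)$ is $B$. In a stable category every monomorphism is invertible. Hence the subobjects of $(B,E)$ are its restrictions to unions of components of $B$. In particular $\Omega=1\sqcup1$, and a subobject containing all global points is the whole object. A morphism is an effective epimorphism exactly when it is surjective on components of bases.

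The next lemma explains why presentability of $A$ is not needed: exponentials involve only mapping spaces and limits.

**Lemma 4.3.** *For $Z=(B,E)$ and $Y=(B',F)$, the exponential $Y^Z$ has base $\sum_{g:B\to B'}\mathrm{Map}(E,g^*F)$. Its value at $(g,h)$ is $\lim_Bg^*F$.*

*Proof.* We have $(B'',G)\times Z=(B''\times B,\ G\oplus E)$. A map from this object to $Y$ assigns to each $d\in B''$ a map $g:B\to B'$, a map $E\to g^*F$, and a map $G_d\to\lim_Bg^*F$. ∎

**Proposition 4.4.** *The classes $S_\kappa$ form a size structure on $\mathcal X(A)$.*

*Proof.* By the formulas above, $\mathcal E_\kappa(A)$ contains $\Omega$, has $\kappa$-small mapping spaces, and is closed under subobjects, exponentials, and $\kappa$-small limits and colimits. For a morphism $Z\to Y$ in it, the object of sections is a fiber of $Z^Y\to Y^Y$ and so also lies in it. Pullback to a global point preserves all these operations. Thus $S_\kappa$ contains the monomorphisms and is closed under dependent products and the required limits and colimits.

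If $(B',E')\to(B,E)$ lies in $S_\kappa$ and its codomain lies in $\mathcal E_\kappa(A)$, then $B'$ is $\kappa$-small and each value of $E'$ is an extension of objects of $A_\kappa$. This gives closure under composition.

The class $S_\kappa$ is stable under pullback and coproducts. It descends along effective epimorphisms, because global points lift along them. Its members with a given codomain form, up to equivalence, a set of the larger universe. So it has a classifying object $U_\kappa$ by [10, Propositions 6.2.3.14 and 6.1.6.3].

Let $\kappa<\lambda$. The base of $U_\kappa$ is the maximal subgroupoid of $\mathcal E_\kappa(A)$, which is small. The loop object of $U_\kappa$ at a point $Z$ is the subobject $\mathrm{Aut}(Z)$ of $Z^Z$, which lies in $\mathcal E_\kappa(A)$. The value of this loop object at the identity is the desuspension of the value of $U_\kappa$ at $Z$. Hence $U_\kappa$ takes values in $A_\kappa$ and lies in $\mathcal E(A)$.

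Finally, $\mathcal E(A)$ is the union of the $\mathcal E_\kappa(A)$ for $\kappa<\lambda$, because $\lambda$ is regular and a limit of inaccessibles. ∎

**Proposition 4.5.** *The truncated objects of $\mathcal E(A)$ are the pairs $(B,0)$ with $B$ truncated. Excluded middle and the axiom of choice hold in $\mathcal E(A)$, both externally and internally. More strongly, every effective epimorphism onto a set splits, and every object is covered by a set.*

*Proof.* The iterated loop objects of $(B,E)$ have shifts of $E$ as their values, which gives the first claim. The external statements follow from the description of subobjects and effective epimorphisms. The internal ones assert that certain subobjects of objects of parameters are total. This can be tested on global points, where it reduces to the external statements. ∎

**Proposition 4.6.** *Let $A$ be admissible and rational. Suppose that for all $E,F\in A_\kappa$ the $E$-nullification of $F$ in $A$ exists and lies in $A_\kappa$. Then $\mathcal E(A)$ has nullifications, and each $S_\kappa$ is closed under them.*

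*Proof.* Let $Z=(B,E)$ and $W=(B',F)$. In the description of Lemma 4.3, the map $B'\to(B')^B$ is a retract of the base of $W\to W^Z$. It follows that $W$ is $Z$-null if and only if:

1. $B'$ is $B$-null;
2. every value $F_b$ is null for $\operatorname{colim}_BE$;
3. every diagonal $F_b\to\lim_BF_b$ is invertible.

If $B$ has the rational homology of a point, then 3 always holds. Otherwise the fiber of the diagonal has a shift of $F_b$ as a retract, so 3 says that $F=0$.

Now take a family $Z\to Z_0$ and an object $Y=(B',F)$ in $\mathcal E_\kappa(A)$. An object is null for the family exactly when it is null for the fibers $(B_i,E_i)$ over global points, one for each component of the base of $Z_0$. Let $\eta:B'\to B''$ be the nullification of spaces at the $B_i$. Let $N:A\to A$ be nullification at $\bigoplus_i\operatorname{colim}E_i$ if all $B_i$ have the rational homology of a point, and zero otherwise. Then $(B'',N\eta_!F)$ is the nullification of $Y$ in $\mathcal E(A)$, and it lies in $\mathcal E_\kappa(A)$.

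Next let the data be given over an object $\Gamma$ and lie in $S_\kappa$, and let $\kappa\le\kappa'<\lambda$. Form the object $\Gamma'\to\Gamma$ of pairs $(Y':U_\kappa,\ \eta:Y\to Y')$ such that $Y'$ is null and $W^\eta$ is invertible for all null $W:U_{\kappa'}$. By univalence, $\Gamma'\to\Gamma$ is monic. Over a global point of $\Gamma$, the condition on $\eta$ can be tested on global points $W$. Since null objects are closed under exponentials, the previous paragraph shows that every global point of $\Gamma$ lifts. So $\Gamma'\simeq\Gamma$. By uniqueness the resulting $Y'$ does not depend on $\kappa'$. It is therefore a nullification over $\Gamma$ and remains one after any pullback. ∎

Let $I$ be the poset of finite sequences of natural numbers, with $s\le t$ when $t$ extends $s$. Write ${\uparrow}s$ for the set of extensions of $s$. For an upward closed $R\subset I$ and an object $W$, let $R\cdot W$ be the $I$-diagram that is $W$ on $R$ and $\emptyset$ elsewhere.

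**Proposition 4.7.** *The classes of morphisms lying pointwise in $S_\kappa$ form a size structure on $\mathrm{Fun}(I,\mathcal X(A))$. Its elementary ∞-topos is $\mathrm{Fun}(I,\mathcal E(A))$.*

*Proof.* Maps ${\uparrow}s\cdot W\to Y$ correspond to maps $W\to Y(s)$, and the slice over ${\uparrow}s\cdot W$ is $\mathrm{Fun}({\uparrow}s,\mathcal X(A)_{/W})$. Hence $\Omega(s)$ is the set of upward closed subsets of ${\uparrow}s$.

Let $Z\to Y\to\Gamma$ lie pointwise in $S_\kappa$. A map from $W$ to the value at $s$ of the dependent product, over $\Gamma(s)$, is a point of the end

$$\lim_{s\le t\le t'}\mathrm{Map}_{/Y(t')}\big(W\times_{\Gamma(t)}Y(t),\ Z(t')\big).$$

Each term is represented over $\Gamma(s)$ by a dependent product of morphisms in $S_\kappa$. The limit is countable, so the dependent product lies pointwise in $S_\kappa$.

A classifying object exists as in Proposition 4.4. Its value at $s$ classifies ${\uparrow}s$-diagrams of families in $S_\kappa$. Since ${\uparrow}s$ is the free category on a countable tree, this value is a countable limit of copies of $U_\kappa$ and of the object $\sum_{a,b:U_\kappa}b^a$. So it lies in $\mathcal E(A)$ for $\kappa<\lambda$. The remaining conditions follow pointwise. ∎

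## 5 Stable categories without free algebras

### 5.1 A missing nullification

**Proposition 5.1.** *There is an admissible stable category $A$ with objects $E,F\in A_{\kappa_0}$ such that $F$ has no $E$-nullification in $A_\kappa$ for any $\kappa$.*

*Proof.* Let $L:\mathcal D\to\mathcal D$ be the exact functor $V\mapsto V\oplus V^{\vee\vee}$, and let $A=\mathrm{Gl}(L)$. Its objects are tuples $(V,\ W,\ u:V\to W,\ w:V^{\vee\vee}\to W)$. Let $A_\kappa$ consist of those in which $V$ and $W$ have $\kappa$-small homology. Construction 2.4 shows that $A$ is admissible.

The functor $V$ is corepresented by $F=\ell\mathbb Q$, and the functor $W$ by $(0,\mathbb Q,0,0)$. So the fiber of $u$ is corepresented by an object $E_0\in A_{\kappa_0}$. Put $E=\bigoplus_{n\in\mathbb Z}\Sigma^nE_0$. An object is $E$-null exactly when $u$ is invertible. The $E$-null objects of $A_\kappa$ under $F$ are thus the $\kappa$-small algebras for $V\mapsto\mathbb Q\oplus V^{\vee\vee}$. By Lambek's lemma an initial one would satisfy

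$$H_0V\cong\mathbb Q\oplus(H_0V)^{\vee\vee}.$$

The right side has larger dimension than the left, whether or not $H_0V$ is finite-dimensional. ∎

### 5.2 Missing free models

A *sketch* is here a countable category $J$ with a set of countable discrete cones. A *model* is a diagram on $J$ that sends these cones to product cones. A *free model* on a diagram $X$ is an initial model under $X$. In a presentable category it always exists, and we denote it by $aX$.

**Convention 5.2.** We fix a sketch $J$, an object $j_0\in J$, a cardinal $\mu$, and a diagram $X:J\to\mathcal D$ in one of two ways.

- **(T)** $J$ has two objects $p,v$ and non-identity arrows $m,\pi_0,\pi_1,\ldots:p\to v$. The only cone is $(\pi_n)_n$. Put $j_0=p$, $\mu=\aleph_0$, $X(p)=0$, and $X(v)=\mathbb Q$. The models under $X$ are the algebras for $Y\mapsto X(v)\oplus Y^{\mathbb N}$.
- **(S)** $J=I$, and the cones are $(s\to t)_{t\in R}$ for the maximal antichains $R$ of ${\uparrow}s$. A dense upward closed subset of ${\uparrow}s$ is the disjoint union of the ${\uparrow}t$ over such an antichain. So the models are the sheaves for the dense topology. Let $j_0$ be the empty sequence and $\mu=\beth_\omega$. Let $\Lambda$ be the sheaf of vector spaces associated with the constant presheaf $\mathbb Q$. Let $X=\bigoplus_\mu\Lambda$, the sum being pointwise.

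In case (S), a section of $\Lambda$ is specified by a maximal antichain labelled with rational numbers. So $\Lambda(s)$ has at most $2^{\aleph_0}$ elements and $X(s)$ has $\mu$ elements. Since products of vector spaces are exact, $\Lambda$ is a model in $\mathcal D$.

In both cases $\mu^{\aleph_0}>\mu$. In both cases, too, every value of a model $Y$ in a stable category is a retract of $Y(j_0)$. Indeed, every other object of $J$ occurs in a cone with vertex $j_0$, and product projections split.

**Definition 5.3.** A *fragment* is a small, idempotent complete, rational stable category $C$ together with a set of product cones and a set of colimit cocones. These, and those equivalent to them, are called *distinguished*.

An *embedding* of $C$ is a fully faithful exact functor that sends distinguished cones and cocones to products and colimits. An *extension* is an embedding into a fragment that keeps them distinguished. An *envelope* is an embedding into a presentable rational stable category.

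The union of a chain of extensions is an extension of each of its members.

Let $C_0\subset\mathcal D$ consist of the complexes whose homology groups have at most $\mu$ elements. In case (T) nothing is distinguished. In case (S) we distinguish the cones of $\Lambda$ and the coproducts $X(s)=\bigoplus_\mu\Lambda(s)$. From now on all fragments are extensions of $C_0$, so they contain $X$.

**Definition 5.4.** An envelope $C\subset P$ is *proper* if the free model $aX$ in $P$ does not take all its values in $C$. A fragment $C$ is *good* if for every model $Y$ under $X$ in $C$ there is a model $Y'$ under $X$ in $C$, all of whose cones are distinguished, such that $\mathrm{Map}_{X/}(Y,Y')$ is not contractible.

**Lemma 5.5.** *The fragment $C_0$ has a proper envelope, and so does every good fragment. The union of a nonempty chain of good fragments is good.*

*Proof.* Let $G=aX$ in $\mathcal D$. In case (T), Lambek's lemma gives $G(v)\simeq\mathbb Q\oplus G(v)^{\mathbb N}$, so $H_0G(v)$ is uncountable. In case (S), the injection of $X$ into the model $\prod_\mu\Lambda$ factors through $G$. So every $H_0G(s)$ has at least $\mu$ elements. Then $H_0G(j_0)$, being a countably infinite product of these, has more than $\mu$. Thus $C_0\subset\mathcal D$ is proper.

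Every fragment $C$ has an envelope. To obtain one, localize $\mathrm{Ind}(C)$ at the comparison maps of the distinguished cocones and all their shifts. Representable objects are local, and the Yoneda embedding preserves products. Suppose that $C$ is good and that $aX$ took its values in $C$. The model $Y'$ provided for $Y=aX$ is also a model in the envelope, which contradicts freeness.

A model $Y$ in the union of a chain lies in any member containing $Y(j_0)$, and it is a model there. This proves the last claim. ∎

The next lemma is the only place where we use that the sketches have infinite cones in order to enlarge fragments.

**Lemma 5.6.** *Let $C\subset P$ be a proper envelope and $G=aX$. There is an accessible exact functor $L:P\to\mathcal D$ vanishing on $C$ such that $LG$ is not a model and $a(LG)\ne0$.*

*Proof.* We first show that *no* value of $G$ lies in $C$. In case (T) this follows from $G(v)\simeq X(v)\oplus G(p)$.

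In case (S), let $\sigma:I\to I$ be $t\mapsto st$ for a fixed $s$. Restriction $\sigma^*$ preserves models. Its right adjoint sends $Y$ to the diagram that is $Y(t)$ at $st$, is $Y(j_0)$ at the initial segments of $s$, and is zero elsewhere. This also preserves models, because a maximal antichain above an initial segment of $s$ either contains exactly one initial segment of $s$ or restricts to a maximal antichain of ${\uparrow}s$. Hence $\sigma^*$ commutes with $a$. Since $\sigma^*X\simeq X$, we get $G(s)\simeq G(j_0)$, which proves the claim.

Put $g=G(j_0)$. The category of morphisms $u:g\to c$ with $c\in C$ is small and has finite limits. Taking the filtered colimit over its opposite, define

$$L_0(b)=\operatorname{colim}_{u}\hom(\operatorname{fib}u,\ b).$$

This is the mapping spectrum from $g$ to $b$ in the Verdier quotient $P/C$. The functor $L_0$ is exact and accessible, and there is a cofiber sequence

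$$\operatorname{colim}_{u:g\to c}\hom(c,b)\to\hom(g,b)\to L_0(b).$$

For $b\in C$ the first map is invertible by the Yoneda lemma, so $L_0$ vanishes on $C$. The class $[f]\in H_0L_0(b)$ of a morphism $f:g\to b$ vanishes only if $f$ factors through an object of $C$. Since $C$ is closed under retracts, we obtain:

$$(\ast)\qquad [f]\neq0\ \text{ for every split epimorphism } f:g\to G(j).$$

Put $L=\bigoplus_{k\in\mathbb N}L_0$. Choose an infinite cone $(j_0\to j_n)_{n\in\mathbb N}$ of the sketch, with projections $f_n:g\to G(j_n)$. Every element in the image of

$$\bigoplus_kH_0L_0(g)\to\prod_n\bigoplus_kH_0L_0G(j_n)$$

involves only finitely many $k$. Consider the element whose $n$-th coordinate is $[f_n]$ placed in the summand $k=n$. By $(\ast)$ it is not in the image. So $LG$ is not a model.

It remains to show that $a(LG)\ne0$. We place the classes $[f]$ in the summand $k=0$.

In case (S), the sheaf of vector spaces associated with $H_0Y$ is unchanged when $Y$ is replaced by $aY$. Indeed, passing to homology sheaves is a homological functor that preserves sums and inverts the linearized inclusions of covering sieves. By $(\ast)$ all restrictions of the section $[\mathrm{id}_g]$ are nonzero. Covers are nonempty, so this section survives in the associated sheaf.

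In case (T), we construct a nonzero map from $LG$ to a model. Let $\theta$ be the split epimorphism

$$G(v)\simeq X(v)\oplus G(p)\to G(p)\xrightarrow{\pi_0}G(v).$$

It satisfies $\theta m\simeq\pi_0$. Let $i:LG(v)\to e$ be the canonical map to the sequential colimit of the iterates of $L\theta$. There is an automorphism $\theta'$ of $e$ with $\theta'i\simeq i\,L\theta$. Applying $(\ast)$ to the maps $\theta^n\pi_0$ shows that $i[\pi_0]\ne0$. Make $e$ into a model by $\theta'^{-1}\pi_0:e^{\mathbb N}\to e$. Then $i$ and $(i\,L\pi_n)_n:LG(p)\to e^{\mathbb N}$ commute with the projections. They also commute with $m$, because

$$\theta'^{-1}\,i\,L\pi_0\simeq\theta'^{-1}\,i\,L\theta\,Lm\simeq i\,Lm.$$

As $J$ is the free category on a graph, these data define the required map. ∎

**Lemma 5.7.** *Let $C\subset P$ be a proper envelope, and let $C'\subset P$ be a small thick subcategory containing $C$. Make $C'$ an extension of $C$ by distinguishing, in addition, either a set of product cones of $P$ or a set of colimit cocones of $P$, but not both. Then $C'$ has a proper envelope.*

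*Proof.* Take $L$ as in Lemma 5.6 and let $P'=\mathrm{Gl}(L)$. The embedding $r:P\to P'$ preserves limits, the embedding $\ell$ preserves colimits, and the two agree on $C$. So $r$ restricts to an envelope of $C'$ if products were added, and $\ell$ does if colimits were added. Let $G'$ be the free model on $X$ in $P'$. It suffices to show that $G'$ lies neither in the image of $\ell$ nor in the image of $r$.

The adjunction $q\dashv r$ restricts to models, so $qG'\simeq G$. Products in $P'$ are componentwise, so the second component of $G'$ is a model. If $G'$ lay in the image of $\ell$, this component would be $LG$, which is not a model.

Suppose that $G'$ lies in the image of $r$, so that its second component is zero. With $\eta:LG\to a(LG)$ the unit, the triple $(G,\ a(LG),\ \eta)$ is a model under $X$. It receives a map from $G'$ under $X$. The first component of this map is an endomorphism of $G$ under $X$, hence the identity. It follows that $\eta$ factors through zero. Then $a(LG)=0$, a contradiction. ∎

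**Lemma 5.8.** *Let $C$ have a proper envelope and let $\nu$ be a small infinite cardinal. Then $C$ has a good extension $C'$ such that:*

1. *every family of at most $\nu$ objects of $C$ has a distinguished product and a distinguished coproduct in $C'$;*
2. *for all $E,F\in C$ there is an $E$-nullification of $F$ in $C'$ that is preserved by every embedding.*

*Proof.* In the envelope, the $E$-nullification of $F$ is reached by a transfinite sequence starting from $F$. At successor stages one takes the cofiber of a map from a sum of objects $\Sigma^nE$ with $n\ge0$. At limit stages one takes the colimit. Adjoin to $C$ all these sequences, distinguishing the sums and colimits used. Adjoin and distinguish also the coproducts required in 1. After any embedding, the last object of such a sequence is still $E$-null, and the sequence still induces equivalences on maps into $E$-null objects. This gives 2. By Lemma 5.7 the resulting fragment $C^1$ has a proper envelope $P^1$.

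Given a proper envelope $C^n\subset P^n$, let $G^n$ be the free model on $X$ in $P^n$. Let $C^{n+1}\subset P^n$ be the thick subcategory generated by the values of $G^n$ and the products of all families of at most $\nu$ objects of $C^n$. Distinguish these products and the cones of $G^n$. By Lemma 5.7 there is a proper envelope $C^{n+1}\subset P^{n+1}$. Put $C'=\bigcup_nC^n$.

Let $Y$ be a model under $X$ in $C'$. It lies in some $C^n$. The countable products of its values formed in $P^n$ are distinguished in $C^{n+1}$, so they remain products in $C'$. Hence the cones of $Y$ are distinguished, and $Y$ is a model in $P^n$. In particular there is a map $G^n\to Y$ under $X$. If both $\mathrm{Map}_{X/}(Y,G^n)$ and $\mathrm{Map}_{X/}(Y,Y)$ were contractible, this map would be invertible, contradicting properness. So either $G^n$ or $Y$ serves as $Y'$. ∎

**Proposition 5.9.** *In both cases (T) and (S) there is an admissible rational stable category $A$ with an embedding $C_0\subset A_{\kappa_0}$ such that $X$ has no free model in $A_\kappa$ for any $\kappa$. Moreover, $A$ satisfies the hypothesis of Proposition 4.6.*

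*Proof.* Define a chain of extensions $(C_\alpha)_{\alpha\le\lambda}$ starting with $C_0$. At limit stages take unions. Obtain $C_{\alpha+1}$ from $C_\alpha$ by Lemma 5.8 with $\nu=|\alpha|+\aleph_0$. By Lemma 5.5 the recursion can continue, and $C_\alpha$ is good for all $\alpha>0$.

Lemmas 5.5–5.8 hold in every universe, and goodness does not depend on the universe. We apply them at stage $\alpha$ in the universe of the least inaccessible above $\alpha$. By induction, $C_\alpha$ is then $\kappa$-small whenever $\alpha<\kappa$.

Put $A_\kappa=C_\kappa$. The inclusions are full, so $A_\kappa$ has $\kappa$-small mapping spaces. Every $\kappa$-small family in $A_\kappa$ acquires a distinguished product and coproduct before stage $\kappa$. A stable category with $\kappa$-small products and coproducts has all $\kappa$-small limits and colimits, and an exact functor preserving the former preserves the latter. So $A=A_\lambda$ is admissible. Goodness of $C_\kappa$ excludes a free model, and part 2 of Lemma 5.8 gives the last claim. ∎

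## 6 Non-existence of higher inductive types

Let $A$ be admissible. The functor $\iota F=(1,F)$ embeds $A_\kappa$ fully faithfully in the pointed objects of $\mathcal E_\kappa(A)$. It has a right adjoint $\tau$, which sends $(B,E)$ pointed at $b$ to $E_b$. Both functors preserve products.

**Lemma 6.1.** *Let $E,F\in A_\kappa$, and let $X:J\to A_\kappa$ be a diagram on a sketch.*

1. *If $\iota F$ has an $\iota E$-nullification in $\mathcal E_\kappa(A)$, then $F$ has an $E$-nullification in $A_\kappa$.*
2. *If $\iota X$ has a free model in $\mathcal E_\kappa(A)$, then $X$ has a free model in $A_\kappa$.*

*Proof.* By Lemma 4.3 an object is $\iota E$-null exactly when all its values are $E$-null. So $\iota$ and $\tau$ preserve null objects, as well as models. Let $T$ be the given nullification or free model. It is pointed by the map from $\iota F$ or $\iota X$. The counit $\iota\tau T\to T$ is a morphism in the category in which $T$ is initial, so it has a section. Hence the bases of $T$ are contractible, and $T$ lies in the image of $\iota$. As $\iota$ is fully faithful, $\tau T$ has the required universal property. ∎

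**Theorem 6.2.** *There is an elementary ∞-topos with properties 1 and 2 that satisfies the axiom of choice and has objects $E$ and $F$ such that $F$ has no $E$-nullification.*

*Proof.* Take $\mathcal E(A)$ for the category $A$ of Proposition 5.1. Apply Propositions 4.4 and 4.5, Corollary 3.2, and Lemma 6.1. ∎

**Theorem 6.3.** *There is an elementary ∞-topos with properties 1 and 2 that satisfies the axiom of choice and has all nullifications, but in which $\mathrm{Tr}(F)$ does not exist for some pointed object $F$.*

*Proof.* Take $\mathcal E(A)$ for the category $A$ of Proposition 5.9 in case (T). The positive claims follow from Propositions 4.4–4.6 and Corollary 3.2.

Put $F=\iota X(v)$. The natural number object is the countable coproduct of copies of $1$. So a model of the sketch is an object $Y$ with a map $\mathsf{node}:Y^{\mathbb N}\to Y$. A map from $\iota X$ to this model consists of:

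- a map $\mathsf{leaf}:F\to Y$;
- a point $y$ of $Y^{\mathbb N}$ with identifications $y_n=\mathsf{leaf}\,*$ for all $n$;
- an identification $\mathsf{node}\,y=\mathsf{leaf}\,*$.

The second item ranges over a contractible space, and the third then becomes $\mathsf{prune}$. Thus $\mathrm{Tr}(F)$ would be a free model on $\iota X$. There is none, by Proposition 5.9 and Lemma 6.1. ∎

**Lemma 6.4.** *An object of $\mathrm{Fun}(I,\mathcal E(A))$ is a $\neg\neg$-sheaf if and only if it is a model of the sketch (S).*

*Proof.* Let $W$ have contractible base. The subobjects of ${\uparrow}s\cdot W$ are the $R\cdot W$ for upward closed $R\subset{\uparrow}s$. Such a subobject is $\neg\neg$-dense exactly when the minimal elements of $R$ form a maximal antichain of ${\uparrow}s$. Moreover,

$$\mathrm{Map}(R\cdot W,\ Y)\simeq\prod_{t\in\min R}\mathrm{Map}(W,Y(t)).$$

These $W$ generate $\mathcal E(A)$ under small colimits. So $Y$ is a model exactly when it is orthogonal to all dense monomorphisms into the objects ${\uparrow}s\cdot W$.

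Consider the class of objects $Z$ such that $Y$ is orthogonal to all dense monomorphisms into $Z$. It is closed under small colimits, because colimits and dense monomorphisms are stable under pullback. The objects ${\uparrow}s\cdot W$ generate $\mathrm{Fun}(I,\mathcal E(A))$ under small colimits, and the claim follows. ∎

**Theorem 6.5.** *There is an elementary ∞-topos with properties 1 and 2 in which the full subcategory of $\neg\neg$-sheaves is not reflective and does not have pushouts.*

*Proof.* Take $\mathrm{Fun}(I,\mathcal E(A))$ for the category $A$ of Proposition 5.9 in case (S). It has properties 1 and 2 by Proposition 4.7 and Corollary 3.2. By Lemmas 6.1 and 6.4, the object $\iota X$ has no reflection into sheaves.

Regard $\mu$ as a constant presheaf of sets and let $\bar\mu$ be the associated sheaf of sets. The map $\mu\to\bar\mu$ is a dense monomorphism. The cones of $\Lambda$ are distinguished in $C_0$, so $\iota\Lambda$ is a pointed sheaf. The coproducts defining $X$ are also distinguished, and $\iota$ is a left adjoint. So $\iota X$ is the wedge of $\mu$ copies of $\iota\Lambda$, that is, the pushout of

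$$1\leftarrow\mu\to\mu\times\iota\Lambda.$$

This span maps by dense monomorphisms to the span of sheaves

$$1\leftarrow\bar\mu\to\bar\mu\times\iota\Lambda.$$

The two spans therefore have the same cocones with a sheaf as vertex. A pushout of the second in sheaves would thus be a reflection of $\iota X$, so there is none. ∎

Let $\mathbf T$ be dependent type theory with unit, $\Sigma$-, $\Pi$-, and identity types, function extensionality, and cumulative univalent universes $\mathcal U_0:\mathcal U_1:\cdots$. We add propositional resizing, and axioms saying that every universe is closed under the empty type, natural numbers, pushouts, and W-types. The computation rules of the latter types hold up to identification, which amounts to their homotopy-initiality (see [22]).

**Corollary 6.6.** *For every $n$, the following hold, even if the universal properties are required only with respect to types in $\mathcal U_n$.*

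1. *$\mathbf T$ with excluded middle and the axiom of choice does not prove that for all $E,F:\mathcal U_0$ there is an $E$-nullification of $F$ in $\mathcal U_n$.*
2. *$\mathbf T$ with excluded middle, the axiom of choice, and closure of all universes under nullification does not prove that $\mathrm{Tr}(F)$ exists in $\mathcal U_n$ for all pointed $F:\mathcal U_0$.*
3. *$\mathbf T$ does not prove that every type in $\mathcal U_0$ has a $\neg\neg$-sheafification in $\mathcal U_n$.*

*Proof.* We use the following consequence of a theorem of Petrowitsch [16, Definition 3.1 and Theorem 5.30]; see also [14]. Let a locally cartesian closed category with finite limits carry a sequence of univalent morphisms. Suppose that their classes of pullbacks are increasing and exhaustive, contain the identities, and are closed under composition, diagonals, and dependent products. Suppose also that each universe is classified by the next. Then, given enough inaccessibles, the category and its universes are presented by a model of type theory with cumulative univalent universes.

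In each of our three examples, choose $\kappa_0<\kappa_1<\cdots$ with $U_{\kappa_n}\in\mathcal E_{\kappa_{n+1}}$, and apply this to $\bigcup_n\mathcal E_{\kappa_n}$. The remaining axioms of $\mathbf T$ hold by Definition 2.2 and Proposition 2.3. The extra axioms in 1 and 2 hold by Propositions 4.5 and 4.6.

The parameters of each counterexample lie in $\mathcal E_{\kappa_0}$. A proof of the statement in question would give a solution in $\mathcal E_{\kappa_n}$ for these parameters. On global points, its internal universal property would make it initial among solutions in $\mathcal E_{\kappa_n}$. Propositions 5.1 and 5.9, together with Lemmas 6.1 and 6.4, exclude this for every $\kappa$. ∎
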